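\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\re}{Re}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\m}{\setminus}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Discriminant and Thom irregularity via residues]
{The discriminant and the Thom irregularity of $f\bar g$ via residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32S55, 32S60, 58K05}
\keywords{mixed functions, discriminant, Thom condition, logarithmic forms}

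\begin{abstract}
We give short proofs of the theorems of Parameswaran and Tib\u ar which
control the critical values and the Thom irregularity locus of $f\bar g$ by
those of the holomorphic map $(f,g)$. Both come from the residue of the form
$a\,\dd f/f+\bar a\,\dd g/g$.
\end{abstract}

\maketitle

\section{Introduction}

A holomorphic function germ, restricted to a small ball, fibres over a much
smaller punctured disk. This \emph{Milnor tube fibration} exists because the
critical value is isolated and the zero set has a Thom stratification
\cite{HL,Hi}. A real analytic map may lack either property, and this happens
already for the products $f\bar g$, where $f,g:(\bC^n,0)\to(\bC,0)$ are
holomorphic.

Parameswaran and Tib\u ar showed that both properties are governed by the map
$(f,g)$. Their main results \cite[Theorems 2.3 and 3.1]{PT}, in the corrected
version of that paper, are the following.

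\smallskip
\noindent
(i) \emph{The value $0$ is an isolated critical value of $f\bar g$ exactly
when every branch of the discriminant of $(f,g)$ is tangent to a coordinate
axis. Otherwise the critical values form finitely many semi-analytic arcs.}

\noindent
(ii) \emph{Under this tangency condition, a point of Thom irregularity for
$f\bar g$ is also one for $(f,g)$.}

\smallskip
We reprove them as Theorems \ref{t:disc} and \ref{t:thom}. The starting point
is that the conormals to the fibres of $f\bar g$ are the forms
\[
 a\,\frac{\dd f}{f}+\bar a\,\frac{\dd g}{g},\qquad a\in\bC .
\]
Where $f$ and $g$ vanish to orders $p$ and $q$, such a form has residue
$pa+q\bar a$. If $p\ne q$, the residue is zero only for $a=0$.

For (i), this leads to one holomorphic function on each branch of the
discriminant, whose value at the origin is $p/q$. The critical locus lies
where this function has modulus $1$. There is no need to stratify the map
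$(f,g)$ or to compute with Puiseux series.

For (ii), the proof in \cite{PT} rests on two substantial theorems: the
\L ojasiewicz gradient inequality, and Hironaka's theorem that holomorphic
functions have Thom stratifications. Here both are replaced by the single
identity \eqref{eq:residue}. Besides basic facts on analytic sets, we use only
normalization and the existence of Whitney (a) stratifications, and we make no
estimates.

The result on polar weighted-homogeneous functions in \cite[\S 5]{PT} is
independent of (i) and (ii), and is not discussed here.

\section{Critical values of the mixed function $f\bar g$}

Throughout, $f,g:(\bC^n,0)\to(\bC,0)$, $n>1$, are non-constant holomorphic
germs, represented on a small open ball $B$. We set
\[
 F:=f\bar g,\qquad V:=\{fg=0\},\qquad W:=\{f=g=0\},\qquad
 \alpha:=\frac{\dd f}{f},\qquad \beta:=\frac{\dd g}{g}.
\]
Each real covector on $\bC^n$ is the real part of a unique complex linear
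form, and we identify the two. The next lemma is a logarithmic version of the
usual description of normal vectors, cf.\ \cite[Lemma 2.1]{PT}.

\begin{lemma}\label{l:conormal}
At $z\in B\m V$, the covectors which vanish on $\ker \dd F(z)$ are the forms
$a\alpha+\bar a\beta$ with $a\in\bC$. The point $z$ is critical for $F$ if and
only if $\alpha(z)=\lambda\beta(z)$ for some $\lambda$ with $|\lambda|=1$.
\end{lemma}

\begin{proof}
These covectors are
$\re(a\,\dd F/F)=\re(a\alpha+a\bar\beta)=\re(a\alpha+\bar a\beta)$.
The point is critical exactly when one of them is zero with $a\neq0$, that is,
when $\alpha=-(\bar a/a)\beta$.
\end{proof}

The \emph{discriminant} $\Disc G$ of a map germ $G$ is the germ at $0$ of
$G(\Sing G)$. The set $\Disc(f,g)$ is a well-defined complex analytic germ of
dimension at most $1$; this follows from Remmert's rank theorem, see
\cite[Theorem 3.2]{JT}. A branch equal to an axis counts as tangent to it.

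\begin{theorem}[{\cite[Theorem 2.3]{PT}}]\label{t:disc}
The germ $\Disc f\bar g$ equals $\{0\}$ if every branch of $\Disc(f,g)$ is
tangent to a coordinate axis. In all other cases it is a non-empty finite
union of real semi-analytic arcs issuing from $0$.
\end{theorem}

The earlier proofs \cite[Lemma 2.5]{PT}, \cite[\S 3]{JT} restrict the function
$u\bar v$ to each branch and discuss the first two terms of a Puiseux
expansion. The ratio of the orders of $f$ and $g$ also occurs in sufficient
conditions due to Pichon and Seade \cite[\S 6]{PS}, for surfaces, and to Oka
\cite[Lemma 3]{Ok}, on a resolution.

\subsection{Proof of Theorem \ref{t:disc}}
Take $B$ so small that all irreducible components of $\Sing f$, $\Sing g$ and
$\Sing(f,g)$ contain $0$. Since a function is constant on each component of
its critical locus, $\alpha$ and $\beta$ have no zeros on $B\m V$. Thus
$\Sigma:=\Sing(f,g)\m V$ is the set where $\alpha=\lambda\beta$ for some
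$\lambda\in\bC$, and $\lambda$ is a continuous function on $\Sigma$. By Lemma
\ref{l:conormal},
\[
 \Sing F\m V=\{z\in\Sigma \mid |\lambda(z)|=1\}.
\]

Each point of $\Sigma$ lies over a branch $C$ of $\Disc(f,g)$ which is not an
axis. Let $t\mapsto(u(t),v(t))$ be the normalization of $C$, and let $p,q\ge1$
be the orders of $u,v$. The branch is tangent to an axis exactly when
$p\ne q$. As $u'/u$ and $v'/v$ have simple poles with residues $p$ and $q$,
the function
\[
 \varphi_C:=\frac{u'/u}{v'/v}
\]
is holomorphic near $0$, with $\varphi_C(0)=p/q$.

On the part of $\Sigma$ over $C$, we may regard $t$ as a holomorphic function,
with $f=u(t)$ and $g=v(t)$. It is nowhere locally constant, for otherwise
$(f,g)$ would be a non-zero constant on a component of $\Sing(f,g)$.
Restricting $\alpha=\lambda\beta$ to the smooth part of $\Sigma$ gives
$(u'/u)\,\dd t=\lambda\,(v'/v)\,\dd t$. Hence $\lambda=\varphi_C(t)$ on a
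dense subset, and by continuity everywhere over $C$. Every small $t\neq0$ is
attained on $\Sigma$, and $0\in\Sing F$. So we have the equality of germs
\begin{equation}\label{eq:disc}
 \Disc F=\{0\}\cup\bigcup_C
 \bigl\{u(t)\overline{v(t)} \bigm| |\varphi_C(t)|=1\bigr\}.
\end{equation}

If $p\neq q$, then $|\varphi_C|\ne1$ near $0$ and $C$ contributes nothing.
Let $p=q$, so that $\varphi_C(0)=1$. If $\varphi_C\equiv1$, then $u=cv$ for a
constant $c\neq0$, and $C$ contributes the half-line $c\,\bR_{\ge0}$. If not,
then $\log\varphi_C=s^k$ for some local coordinate $s$ and some $k\ge1$, and
$\{|\varphi_C|=1\}=\{\re s^k=0\}$ consists of $2k$ rays. On each ray $u\bar v$
is a real analytic path which vanishes only at the origin, and the image of a
non-constant analytic path germ is a semi-analytic arc \cite{Lo}. \qed

\section{The Thom irregularity locus}

Theorem \ref{t:thom} below is proved in \cite{PT} by comparing the fibres of
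$f\bar g$ with those of $f$, of $g$ and of $(f,g)$. The later papers
\cite[Theorem 4.3]{ART} and \cite[\S 5]{JT}, which allow a positive
dimensional discriminant, rely on that proof.

We work instead with the closure $\Gamma$ of the graph of $a\alpha+b\beta$.
This space comes from the theory of $\mathcal D$-modules; see Kashiwara and
Kawai \cite{KK}, and Brian\c con, Maisonobe and Merle \cite{BMM} for the
linear relations between $a$ and $b$ on its components over $V$. Step 2 adapts
to $f\bar g$ the classical argument that the limits of conormals to the fibres
of one holomorphic function form a Lagrangian set, cf.\ \cite{Ka,HMS}. Step 3
is an observation from \cite{PT}, in which density now takes the place of a
stratification of $(f,g)$.

We first recall Thom's condition in its dual form. Let $G$ be an analytic map
on $B$, and let $\Omega_G$ be the dense open set where its rank is largest. A
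\emph{limit conormal} of $G$ at $x$ is a limit of covectors $\xi_k$ vanishing
on $\ker\dd G(z_k)$, where $z_k\in\Omega_G$ and $z_k\to x$. Over $\Omega_G$
such covectors form a vector bundle, so \emph{the points $z_k$ may be chosen
in any prescribed dense subset of $\Omega_G$}.

\begin{definition}\label{d:thom}
A \emph{Thom stratification} for $G$ on an open set $U\subset B$ is a locally
finite partition of $G^{-1}(0)\cap U$ into semi-analytic submanifolds $S$,
such that every limit conormal of $G$ at a point $x\in S$ vanishes on $T_xS$.
The \emph{Thom irregularity locus} $NT_G$ consists of the points
$x\in G^{-1}(0)$ near which there is no Thom stratification having $x$ on a
stratum of positive dimension.
\end{definition}

The condition says that every limit of the spaces $\ker\dd G(z_k)$ contains
$T_xS$. When the branches of $\Disc(f,g)$ are tangent to the axes, as assumed
in \cite{PT}, Theorem \ref{t:disc} gives $B\m V\subset\Omega_F$. Then this is
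Thom's condition $(a_F)$ for \emph{all} sequences in $B\m V$. For $(f,g)$, the
definition asks nothing of sequences of points of lower rank, which only
weakens the hypothesis. The tangency assumption plays no other role, so we
leave it out of the statement.

\begin{theorem}[{\cite[Theorem 3.1]{PT}}]\label{t:thom}
One has $NT_{f\bar g}\subset NT_{(f,g)}$.
\end{theorem}

\begin{proof}
{\bf Step 1.} \emph{A stratification of $V$.}

Let $\Gamma\subset B\times(\bC^n)^*\times\bC^2$ be the closure of
\[
 \{(z,\xi,a,b) \mid z\notin V,\ \ \xi=a\alpha(z)+b\beta(z)\}.
\]
It is an irreducible component of the analytic set
$\{fg\,\xi=ag\,\dd f+bf\,\dd g\}$. Let $E$ run over the irreducible components
of the hypersurface $\{fg=0\}$ of $\Gamma$. Each $E$ is closed and invariant
under scaling of $(\xi,a,b)$. Its projection $Y_E\subset V$ is therefore its
intersection with the zero section, and the $Y_E$ form a locally finite family
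of analytic sets.

Choose a complex analytic Whitney stratification $\cS$ of $V$ in which $W$ and
all the $Y_E$ are unions of strata \cite{Wh}. After shrinking $B$, no point
other than the origin is a stratum. We only use Whitney's condition (a),
through the following immediate consequence.

\smallskip
\noindent
$(*)$ \emph{Let $Y$ be an analytic union of strata. A limit at $x\in S\in\cS$
of covectors conormal to $Y$ at smooth points vanishes on $T_xS$.}

\medskip
\noindent
{\bf Step 2.} \emph{Outside $W$, the strata of $\cS$ satisfy Thom's condition
for $F$.}

Let $x\in S\in\cS$ with $f(x)=0\neq g(x)$; the other case is symmetric. Let
$\eta$ be a limit conormal of $F$ at $x$. By Lemma \ref{l:conormal}, it is a
limit of forms $\eta_k=a_k\alpha(z_k)+\bar a_k\beta(z_k)$, with $z_k\notin V$
and $z_k\to x$. Divide $(\eta_k,a_k,\bar a_k)$ by $1+|a_k|$ and pass to a
convergent subsequence. This gives a point
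\[
 P=(x,\,r\eta,\,c,\,\bar c)\in\Gamma,\qquad r+|c|=1 .
\]
It lies on some $E$. Since $g(x)\ne0$, we have $g\not\equiv0$ and hence
$f\equiv0$ on $E$.

In the normalization of $\Gamma$, take an irreducible hypersurface $\tilde E$
which maps onto $E$. A normal space is smooth in codimension one. So near a
general point of $\tilde E$ we are on a manifold, with $g\neq0$ and $f=t^p$,
where $p\ge1$ and $t$ is a local coordinate defining $\tilde E$. The relation
$\xi-b\beta=a\alpha$ gives an equality of $1$-forms on this manifold:
\begin{equation}\label{eq:residue}
 \sum_{j=1}^n\bigl(\xi_j-b\,\beta_j(z)\bigr)\,\dd z_j=pa\,\frac{\dd t}{t}.
\end{equation}
The left side is holomorphic, so $a$ vanishes on $\tilde E$. The right side is
then a holomorphic multiple of $\dd t$, so the left side restricts to zero on
$\tilde E$. Since $\tilde E\to Y_E$ is generically a submersion, we find that
on a dense subset of $E$,
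\[
 a=0\qquad\text{and}\qquad
 \xi-b\beta(z)\ \text{ is conormal to $Y_E$ at the smooth point $z$}.
\]
Now pass to the limit at $P$, where $\beta$ is continuous. The first assertion
gives $c=0$, hence $P=(x,\eta,0,0)$. The second, together with $(*)$, shows
that $\eta$ vanishes on $T_xS$.

\medskip
\noindent
{\bf Step 3.} \emph{The points of $W$.}

On the dense set $\Omega_F\cap\Omega_{(f,g)}$ we have
$\ker\dd(f,g)\subset\ker\dd F$. So every limit conormal of $F$ is a limit
conormal of $(f,g)$. Consequently a Thom stratification for $(f,g)$ on an open
set $U$, together with the strata of $\cS$ in $U\m W$, is a Thom
stratification for $F$ on $U$.

Step 2 shows that $NT_F\subset W$, and Step 3 shows that no point of
$W\m NT_{(f,g)}$ belongs to $NT_F$.
\end{proof}

\begin{remark}\label{r:whitney}
As in \cite{PT}, the strata inside and outside $W$ have simply been put
together, with no Whitney condition between them. One can also arrange that
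the Whitney stratification $\cS$ is itself a Thom stratification for $F$ on
every open set $U$ on which $(f,g)$ has one. Its only possible point stratum
is still the origin.

Indeed, the limit conormals of $(f,g)$ form a conic analytic set, the relative
conormal space \cite{HMS}. Let $D$ run over the irreducible components of its
part over $W$, and make their projections $Y_D$ unions of strata in Step 1.
Near a general point $z\in Y_D\cap U$, the set $Y_D$ lies in one stratum of
the given Thom stratification, so the covectors of $D$ at $z$ are conormal to
$Y_D$. Such covectors are dense in $D$ over $U$. By $(*)$, the strata of $\cS$
in $W\cap U$ satisfy Thom's condition for $(f,g)$, and Step 3 applies.
\end{remark}

\begin{example}
Step 2 does not extend to $W$, because there the residue may vanish with
$a\neq0$. For $f=z_1z_2$ and $g=z_1$, taken from \cite[Example 3.3]{PT},
\[
 a\alpha+\bar a\beta=(a+\bar a)\frac{\dd z_1}{z_1}+a\frac{\dd z_2}{z_2}.
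\]
The choice $a=i$ shows that $i\,\dd z_2/z_2$ is a limit conormal at every
point of $W\m\{0\}$. It does not vanish on the line $W=\{z_1=0\}$, so no open
subset of $W$ can be a Thom stratum. Hence $NT_{f\bar g}=W$.
\end{example}

\section{The Milnor tube fibration}

The application made in \cite[\S 4]{PT} follows in the usual way.

\begin{corollary}
Suppose that every branch of $\Disc(f,g)$ is tangent to an axis and that
$(f,g)$ has a Thom stratification near $0$. Then $f\bar g$ has a Thom
stratification near $0$ and a Milnor tube fibration. The second hypothesis
holds whenever $(f,g)$ defines an isolated complete intersection singularity.
\end{corollary}

\begin{proof}
Theorem \ref{t:disc} gives $\Sing F\subset V$, and by Remark \ref{r:whitney}
we may take $\cS$ to be a Thom stratification for $F$ near $0$. Small spheres
are transverse to its strata. By Thom's condition they are transverse to the
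fibres of $F$ over small non-zero values, uniformly for radii in a compact
interval of small positive numbers. Ehresmann's theorem gives the fibration
and its independence of the radii. In the last case $(f,g)$ is a submersion
along $W\m\{0\}$, so $W\m\{0\}$ and $\{0\}$ form a Thom stratification for it.
\end{proof}

\end{document}
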